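# A short proof, without regularity, of the three-colour bipartite Ramsey theorem for even cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, Letzter and Sudakov proved that the three-colour bipartite Ramsey number of $C_{2n}$ is $(3+o(1))n$. We give a short proof from textbook results. One extremal choice replaces their two-stage induction, a random sample handles missing edges, and the regularity lemma is not used.

## 1. Introduction

Let $r_3^{\mathrm{bip}}(H)$ be the least $N$ such that every 3-colouring of the edges of $K_{N,N}$ contains a monochromatic copy of $H$.

**Theorem** (Bucić, Letzter and Sudakov [2]). $r_3^{\mathrm{bip}}(C_{2n})=(3+o(1))n$ and $r_3^{\mathrm{bip}}(P_n)=(3/2+o(1))n$.

### Previous work

The proof in [2] has three parts.

1. Every 3-colouring of $K_{3k+1,3k+1}$ has a monochromatic component containing a matching of size $k+1$. The proof is an induction that passes through an off-diagonal statement. Both stages need a case analysis of the number and types of large components.
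2. This result is transferred to almost complete bipartite graphs, using "virtual components" and $8^6$ types of non-edges.
3. Matchings are turned into cycles by Łuczak's method [10], using Szemerédi's regularity lemma and an embedding lemma of Figaj and Łuczak.

DeBiasio, Gyárfás, Krueger, Ruszinkó and Sárközy [5] report an independent proof of part 1, which they describe as less elegant. They give a short proof of the weaker statement that some monochromatic component contains a third of each side. Luo and Peng [11] extend the induction of [2] to all off-diagonal cases, and Letzter [9] generalises part 2. The bounds for more colours in [3] use part 1 as their base case.

The strongest result is in a recent preprint of Ai and Yin [1], who show that $r_3^{\mathrm{bip}}(C_{2n})=3n$ for large $n$. Their much longer argument takes as inputs both regularity and the off-diagonal statement from [2]. To my knowledge, the proof in [2] has remained the simplest proof of the Theorem.

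### What is new

This paper contributes a simpler proof of the full Theorem, not a new bound. All three parts are replaced, and none of the results above is assumed.

1. Part 1 is proved in its exact form by choosing one extremal pair of components (Section 2). There is no induction, base case or off-diagonal statement.
2. Part 2 follows by sampling a constant number of vertices and applying Chebyshev's inequality (Section 3).
3. Part 3 is proved directly, without regularity (Section 4). A matching found among randomly chosen edges has no large induced submatching, so a few paths cover its vertices.

Several ingredients are borrowed. Vertex covers are used in [2], and the sets $S,T$ of Section 2 appear in the argument for four or more colours in [3]. The configuration in Step 2 is the split colouring of Gyárfás and Lehel [7]; see also [8, Lemma 2.2]. Random reservoirs come from Rödl, Ruciński and Szemerédi [12], and edge sampling is a familiar way to preserve matchings. Statements like Proposition 4 are implicit in Łuczak's method and are also studied under the name hyperstability; see [4].

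### Conventions and tools

The sides of a bipartite graph are $X$ and $Y$, and the colours are red, blue and green. Isolated vertices count as components, so every vertex lies in exactly one component of each colour. We identify a component with its vertex set. A *cover* of a component is a set of its vertices that meets all its edges. A matching is *induced* if its vertices span no other edge.

Besides Chebyshev's inequality, we use the following standard facts, and only in Section 4. The first three can be found in [6].

- **König.** In a bipartite graph, a maximum matching and a minimum vertex cover have the same size.
- **Menger.** In a $d$-connected graph, any two vertices are joined by at least $d$ internally disjoint paths. (For real $d$, we read $d$-connected as $\lceil d\rceil$-connected.)
- **Gallai–Milgram.** The vertices of a digraph with no independent set of size $t$ can be partitioned into fewer than $t$ directed paths.
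- **Kővári–Sós–Turán.** For fixed $\delta>0$ and $\ell$, and large $N$, every subgraph of $K_{N,N}$ with at least $\delta N^2$ edges contains $K_{\ell,\ell}$.
- **Chernoff–Hoeffding.** A sum of at most $2N$ independent indicator variables differs from its mean by at least $aN$ with probability at most $2e^{-a^2N}$.

## 2. Complete bipartite graphs

By König's theorem, the following is equivalent to part 1.

**Proposition 1.** *Let $k\ge1$. In every 3-colouring of $K_{3k+1,3k+1}$, some monochromatic component has no cover of size at most $k$.*

**Proof.** Suppose that every monochromatic component $C$ has a cover $W_C$ with $|W_C|\le k$. Call a set *large* if it has more than $k$ elements. Call a vertex *heavy* in a colour if its neighbourhood in that colour is large. Three facts are immediate.

- Every vertex is heavy in some colour.
- If $v\in C\setminus W_C$, then all neighbours of $v$ in the colour of $C$ lie in $W_C$, so $v$ is not heavy in that colour.
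- In each colour, at most two components have a large intersection with $Y$.

Call two distinct components $C,C'$ of the same colour a *good pair* if the three sets
$$C\cap Y,\qquad C'\cap Y,\qquad (W_C\cup W_{C'})\cap X$$
are large. A good pair exists. Indeed, in some colour more than $k$ vertices of $X$ are heavy. Each of them lies in the cover of a component of that colour whose intersection with $Y$ is large. There are at most two such components, and one cover cannot contain all these vertices.

Choose a good pair $R_1,R_2$ that maximises the size of $Y_0=(R_1\cup R_2)\cap Y$, and call its colour red. We will find a better pair. Put
$$W=W_{R_1}\cup W_{R_2},\qquad S=X\setminus W,\qquad T=Y_0\setminus W.$$
No red edge joins $S$ to $T$. Since $|W|\le2k$, $|W\cap Y|<k$ and $|Y_0|>2k$, we have
$$|S|>k,\qquad |T|>|Y_0|-k>k,\qquad |S|+|T|>3k. \tag{1}$$
For every red component $R$,
$$\text{the vertices of }S\cap R\text{ have at most }k\text{ red neighbours altogether.} \tag{2}$$
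Indeed, if $R$ is $R_1$ or $R_2$, these neighbours lie in $W_R$. Otherwise they lie in $R\cap Y$, which is not large. So no vertex of $S$ is heavy in red. The same holds for $T$, whose vertices lie outside their red covers. Hence
$$\text{every vertex of }S\cup T\text{ lies in the cover of its blue or its green component.} \tag{3}$$

**Step 1: neither $S$ nor $T$ lies within a single blue or green component.**

Suppose that $S$ lies in a blue component $B$. The argument for the other three possibilities is identical. The sets $S\setminus W_B$ and $T\setminus W_B$ are nonempty, and all edges between them are green. So they lie in one green component $G$.

By (1), some $v\in S\cup T$ lies outside $W_B\cup W_G$. Then $v\in G\setminus W_G$, so $v$ has at most $k$ green edges. Since $S$ and $T$ are large, $v$ lies on a blue edge between $S$ and $T$. Thus $v\in B\setminus W_B$ as well, contradicting (3).

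**Step 2: the colouring between $S$ and $T$ consists of four blocks.**

By Step 1, there are $u_1,u_2\in S$ in different blue components $B_1,B_2$. Every vertex of $T$ has a green edge to at least one of $u_1,u_2$. By Step 1 again, their green components $G_1,G_2$ are therefore different. So every vertex of $T$ has one blue and one green edge to $\{u_1,u_2\}$, and $T$ is partitioned into
$$T_1=T\cap B_1\cap G_2,\qquad T_2=T\cap B_2\cap G_1.$$
Both parts are nonempty by Step 1. Fix one vertex in each. Every vertex of $S$ has one blue and one green edge to these two vertices, so $S$ is partitioned into $S_i=S\cap B_i\cap G_i$ for $i=1,2$. It follows that all edges between $S_i$ and $T_j$ belong to the component shown here:
$$
\begin{array}{c|cc}
 & T_1&T_2\\ \hline
S_1&B_1&G_1\\
S_2&G_2&B_2
\end{array}
$$

**Step 3: the covers of one colour contain $S$, and those of the other contain $T$.**

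By (3), the covers of these four components together contain $S\cup T$. By (1), no three of them do.

A cover of a complete bipartite graph contains one of its sides. So $W_{B_1}\cup W_{B_2}$ contains one of
$$S,\qquad T,\qquad S_1\cup T_2,\qquad S_2\cup T_1.$$
In the third case $W_{G_1}$ is not needed to contain $S\cup T$, and in the fourth case $W_{G_2}$ is not needed. Thus $W_{B_1}\cup W_{B_2}$ contains $S$ or $T$. Likewise, $W_{G_1}\cup W_{G_2}$ contains $S$ or $T$.

The two unions cannot contain the same one of $S,T$, since the four covers would then have total size at least $|S|+|T|+\min(|S|,|T|)>4k$. After exchanging blue with green and $T_1$ with $T_2$ if necessary, we have
$$S\subseteq W_{G_1}\cup W_{G_2},\qquad T\subseteq W_{B_1}\cup W_{B_2}. \tag{4}$$

**Step 4: $G_1,G_2$ is a better pair.**

For $i=1,2$ there is a vertex $x_i\in S_i\setminus W_{B_i}$, since otherwise the three covers other than $W_{G_i}$ would contain $S\cup T$. The vertex $x_i$ is heavy in neither red nor blue, so it is heavy in green, and $G_i\cap Y$ is large. By (1) and (4), $G_1,G_2$ is a good pair.

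No vertex of $Y$ is a green neighbour of both $x_1$ and $x_2$, and at most $2k$ vertices are blue neighbours of $x_1$ or $x_2$. So more than $k$ vertices are red neighbours of $x_1$ or $x_2$. By (2), $x_1$ and $x_2$ lie in different red components. Their red neighbourhoods are therefore disjoint subsets of $Y\setminus T$.

Thus, of the $2|Y|$ edges at $x_1$ and $x_2$, at most $2k$ are blue and at most $|Y|-|T|$ are red. The green ones have distinct ends in $Y$, so by (1)
$$|(G_1\cup G_2)\cap Y|\ \ge\ 2|Y|-2k-(|Y|-|T|)\ =\ |T|+k+1\ >\ |Y_0|.$$
This contradicts the choice of $R_1,R_2$. ∎

## 3. Missing edges

**Proposition 2.** *For every $0<\gamma<1/3$ there is $\eta>0$ with the following property. If $G$ is a 3-coloured spanning subgraph of $K_{N,N}$ with at least $(1-\eta)N^2$ edges, then some monochromatic component of $G$ has no cover of size at most $(1/3-\gamma)N$.*

**Proof.** Fix an integer $k$ with $m=3k+1>12/\gamma^2$, and put $\eta=1/(2m^2)$. Suppose that every monochromatic component $C$ has a cover $W_C$ of size at most $(1/3-\gamma)N$.

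Choose $x_1,\dots,x_m\in X$ and $y_1,\dots,y_m\in Y$ uniformly and independently, allowing repetitions. The probability that some $x_iy_j$ is not an edge of $G$ is at most $m^2\eta=1/2$.

Let $Z_C$ count how many of the $2m$ samples lie in $W_C$. It is a sum of independent indicators, so
$$\operatorname{Var}Z_C\le \mathbb E Z_C=m|W_C|/N\le m/3-\gamma m.$$
As $k+1>m/3$, Chebyshev's inequality gives $\mathbb P(Z_C>k)\le |W_C|/(\gamma^2mN)$. Covers of the same colour are disjoint, so $\sum_C|W_C|\le6N$. Hence the probability that some $Z_C$ exceeds $k$ is at most $6/(\gamma^2m)<1/2$.

Fix an outcome in which every $x_iy_j$ is an edge and every $Z_C\le k$. Give the edge $ij$ of $K_{m,m}$ the colour of $x_iy_j$. Each monochromatic component of this colouring maps into a component $C$ of $G$ of the same colour. Its edges are covered by the at most $k$ vertices whose samples lie in $W_C$. This contradicts Proposition 1. ∎

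## 4. Cycles without regularity

**Lemma 3.** *Fix $0<\delta<1$, let $N$ be sufficiently large in terms of $\delta$, and let $n\ge\delta N$ be an integer. Let $H\subseteq K_{N,N}$ be $\delta N$-connected. Suppose that deleting any set of at most $n+\delta N$ vertices from $H$ leaves at least $\delta N^2$ edges. Then $H$ contains $C_{2n}$.*

**Proof.** Put $\ell=\lceil4/\delta\rceil$, $c=(\delta/4)^{\ell+1}$ and $t=\lceil N^{2/3}\rceil$. Call a path *short* if it has at most $\ell$ inner vertices.

*A reservoir.* By Menger's theorem, any two vertices are joined by at least $\delta N$ internally disjoint paths. At most $2N/\ell\le\delta N/2$ of these are not short. Put each vertex into a set $Q$ independently with probability $\delta/4$. For a given pair of vertices, each of its short paths has its interior in $Q$ with probability at least $(\delta/4)^\ell$, independently of the others. The expected number of such paths is at least $2cN$.

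By the Chernoff–Hoeffding bound and a union bound over pairs, we can fix $Q$ with $|Q|\le3\delta N/4$ and the following property:

> $(*)$ Any two vertices of $H$ are joined by at least $cN$ internally disjoint short paths with interiors in $Q$.

The graph $H-Q$ has at least $\delta N^2$ edges, so it contains a copy $K$ of $K_{\ell,\ell}$. Let $H'=H-Q-V(K)$. Since $|Q|+2\ell\le\delta N$, deleting any set of at most $n$ vertices from $H'$ leaves at least $\delta N^2$ edges.

*A matching with no large induced submatching.* Select each edge of $H'$ independently with probability $p=2/(\delta N)$. The probability that some set of at most $n$ vertices meets all selected edges is at most
$$2^{2N}(1-p)^{\delta N^2}\le(4/e^2)^N=o(1).$$
An induced matching of $H'$ is determined by its vertex set. So the probability that all edges of some induced matching of $H'$ of size $t$ are selected is at most
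$$\binom Nt^2p^t\le\left(\frac{2e^2N}{\delta t^2}\right)^t=o(1).$$
Fix a selection for which neither event occurs. By König's theorem it contains a matching $x_1y_1,\dots,x_ny_n$, where $x_i\in X$ and $y_i\in Y$. No $t$ of these edges form an induced matching of $H'$.

*A few paths.* Define a digraph on $\{1,\dots,n\}$ with an arc $i\to j$ whenever $i\ne j$ and $y_ix_j\in E(H')$. Its independent sets correspond to induced submatchings. By the Gallai–Milgram theorem, its vertices can be partitioned into fewer than $t$ directed paths. Replacing each $i$ by the edge $x_iy_i$ gives fewer than $t$ disjoint paths in $H'$, with $2n$ vertices in total.

*The cycle.* Start with a Hamilton path $v_1\dots v_{2\ell}$ of $K$. Append the paths just found one at a time, joining each by a short path through unused vertices of $Q$. Keep only the first $2n$ vertices of the resulting path, which include all of $K$, and join the two ends by one more such short path. All these connections exist by $(*)$, because together they use at most $t\ell<cN$ vertices of $Q$.

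Since $H$ is bipartite, the cycle obtained has length $2n+2j$ for an integer $j$ with $0\le2j\le\ell$. Replace its segment $v_1\dots v_{2j+2}$ by the edge $v_1v_{2j+2}$ of $K$. The result is a cycle of length exactly $2n$. ∎

**Proposition 4.** *Fix $0<\delta\le1/4$, let $N$ be sufficiently large in terms of $\delta$, and let $n\ge N/4$. If $H\subseteq K_{N,N}$ contains no $C_{2n}$, then one can delete at most $7\delta N^2$ edges so that every remaining component has a cover of size at most $n+\delta N$.*

**Proof.** Suppose that a component $C$ with more than $N/2$ vertices is disconnected by removing a set $Z$ of fewer than $\delta N$ vertices. Take a smallest component $A$ of $C-Z$ and delete all edges between $A$ and $Z$. Repeat this for as long as possible.

Each step deletes fewer than $\delta N$ edges per vertex of $A$. Since $|A|\le|C|/2$ and $N/2<|C|\le2N$, each vertex belongs to $A$ in at most two steps. So at most $4\delta N^2$ edges are deleted in all.

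At the end, at most three components have more than $N/2$ vertices, and each of them is $\delta N$-connected. By Lemma 3, each has a set of at most $n+\delta N$ vertices that meets all but at most $\delta N^2$ of its edges. Delete these exceptional edges, at most $3\delta N^2$ in total. If this splits a component, its cover restricts to covers of the pieces. Every component with at most $N/2$ vertices is covered by its smaller side, which has at most $N/4\le n$ vertices. ∎

## 5. Proof of the Theorem

*Upper bound.* Fix $0<\varepsilon<1$. Put $\gamma=\varepsilon/24$, take $\eta$ from Proposition 2, and put $\delta=\min(\gamma,\eta/21)$. Let $n$ be large and let $N=\lceil(3+\varepsilon)n\rceil$. Then
$$N/4\le n\le N/(3+\varepsilon)\le(1/3-2\gamma)N.$$

Suppose that some 3-colouring of $K_{N,N}$ has no monochromatic $C_{2n}$. Apply Proposition 4 to each colour. This deletes at most $21\delta N^2\le\eta N^2$ edges. Afterwards every monochromatic component has a cover of size at most $n+\delta N\le(1/3-\gamma)N$, contradicting Proposition 2.

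Thus $r_3^{\mathrm{bip}}(C_{2n})\le(3+o(1))n$. The upper bound for paths follows because $P_n\subseteq C_{2\lceil n/2\rceil}$.

*Lower bound* (as in [2]). In $K_{3s,3s}$, split $X$ into three sets of size $s$, and give colour $i$ to all edges meeting the $i$th set. There is no monochromatic matching of size $s+1$. Taking $s=n-1$ excludes a monochromatic $C_{2n}$, and taking $s=\lfloor n/2\rfloor-1$ excludes a monochromatic $P_n$. ∎
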